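\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\pone}{\mathbb P^1}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\e}{\mathbf e}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Connections without cohomology]{Connections without cohomology: the Frenkel--Gross connection and a bound for all curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Frenkel and Gross proved that their rigid irregular connection for a simple group $G$ has no de Rham cohomology with values in the adjoint representation or in certain small representations. We find all irreducible representations $V$ for which the first cohomology vanishes. They are those of height at most the Coxeter number $h$, with eight exceptions up to duality. We then show that, apart from finitely many pairs $(G,V)$, no connection with differential Galois group $G$, on any curve and with any singularities, has vanishing cohomology in any other representation. More precisely, for an irreducible flat bundle of rank $r$ with connected differential Galois group $G$, the first cohomology has dimension at least $(1-o(1))\,r/\max(42,h(h+1))$ as $r/\dim G\to\infty$. The constant is optimal. For $h\ge 6$ it is attained by a deformation of the Frenkel--Gross connection.
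\end{abstract}

\maketitle

\section{Introduction}

A flat $G$-bundle on an open subset of a projective curve $X$ gives, for each representation $V$ of $G$, a $\mathcal D$-module on $X$ by intermediate extension. The dimension of its first de Rham cohomology group is the analogue of the degree of an $L$-function over a function field. It is unusual for this group to be zero. Frenkel and Gross \cite{FG} constructed, for every simple group $G$, a connection
\begin{equation}\label{nabla}
\nabla=d+N\frac{dt}{t}+E\,dt
\end{equation}
on $\pone$, where $N$ is a principal nilpotent element and $E$ is a highest root vector. Their main theorem says that the cohomology of $\nabla$ vanishes for the adjoint representation, and for the standard representations of $SL_n$, $Sp_{2n}$, $SO_{2n+1}$ and $G_2$.

The adjoint case, which expresses rigidity, has since been extended to other connections by Chen \cite{Ch} and by Jakob and Yun \cite{JY}. Its $\ell$-adic counterpart is due to Heinloth, Ng\^o and Yun \cite{HNY}, and physical rigidity was proved by Yi \cite{Yi} and by Hohl and Jakob \cite{HJ}. Less is known about other representations. Section 14 of \cite{FG} expresses the dimension of the cohomology of $\nabla$ through the restriction of $V$ to the inertia groups. There an argument of Reeder gives vanishing when the height of $V$ is an integer smaller than the Coxeter number $h$, and $SL_2$ and the spin representations are treated as examples. Symmetric powers for $SL_n$ have been studied in detail in \cite{FW,FSY,Q}.

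In this paper we first find the exact range of the theorem of Frenkel and Gross. The first cohomology of $\nabla$ in an irreducible representation is zero precisely when the height is at most $h$, with eight explicit exceptions up to duality (Theorem \ref{exact}).

We then remove all assumptions on the curve and the singularities. Let $\F$ be an irreducible flat vector bundle whose differential Galois group $G$ is connected, and let $h$ bound the Coxeter numbers of the simple factors of $G$. Our main result (Theorem \ref{main}) is that
\begin{equation}\label{intro}
\dim H^1(X,j_{!*}\F)\ \ge\ \frac{1-\ep}{\max(42,\,h(h+1))}\,\on{rank}\F
\end{equation}
as soon as $\on{rank}\F\ge A\dim G$. The number $A$ depends only on $\ep$, and not on the curve, the singularities or the group. The constant in \eqref{intro} is best possible for every $h$. The order of magnitude $\dim G$ of the threshold is also best possible, by the theorem of Frenkel and Gross. It follows that, with finitely many exceptions over all simple groups, a representation that has no cohomology for some connection with differential Galois group $G$ already appears in Theorem \ref{exact}. We do not compute $A$, and we do not list these exceptions.

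The model for this result is the genus zero problem for finite monodromy groups, posed by Guralnick and Thompson \cite{GT} and completed by Frohardt and Magaard \cite{FM}. From that subject we take the idea of combining the Riemann--Hurwitz formula with bounds on fixed point ratios, and with the inequality of Scott \cite{Sc} for an auxiliary representation. There the margin is Hurwitz's constant $1/42$. With irregular singularities, the margin for a classical group acting on $\C^n$ is of order $n^{-2}$, which is also the size of the error terms. Most of our work goes into accounting for all terms of that order.

\medskip

The theorems are stated in Section \ref{coh}. In Section \ref{cyclic} we compute the cohomology for a class of connections that includes $\nabla$, and in Section \ref{height} we deduce Theorem \ref{exact}. In Section \ref{inertia} we write the Euler characteristic of an arbitrary connection as the integral of a character. We estimate this integral for a fixed group in Section \ref{fixed}, and for classical groups of large rank in Sections \ref{char} and \ref{large}. Theorem \ref{main} is proved in Section \ref{bound}, and Section \ref{extremal} shows that it is sharp.

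\section{De Rham cohomology}\label{coh}

Let $X$ be a smooth, connected, projective complex curve of genus $g_X$. By a flat bundle we mean an algebraic bundle with connection on a non-empty open subset $j:U\hookrightarrow X$. For a flat vector bundle $\F$ we abbreviate
$$H^i(\F)=H^i(X,j_{!*}\F).$$
These groups do not change when $U$ shrinks. The group $H^0(\F)$ is the space of horizontal sections, and $H^i(\F)$ is dual to $H^{2-i}(\F^*)$. Let $V$ be the representation of the differential Galois group given by $\F$, and let $I_x$ be the inertia group, that is, the formal differential Galois group at $x$. Deligne's index formula (\cite{D}, \cite[Section 2.9]{K2}) reads
\begin{equation}\label{euler}
\dim H^1-\dim H^0-\dim H^2=(2g_X-2)\dim V+\sum_{x\notin U}\bigl(\on{codim}V^{I_x}+\Irr_xV\bigr),
\end{equation}
where $\Irr_xV$ is the sum of the slopes at $x$.

Let $G$ be a simple complex group with Lie algebra $\g$; we allow a finite center $Z$. In \eqref{nabla}, $N$ is a sum of basis vectors of the negative simple root spaces. Let $\rho$ be half the sum of the positive coroots. The \emph{height} of the irreducible representation $V$ with highest weight $\lambda$ is $\langle\lambda,\rho\rangle$. We number the fundamental weights $\om_i$ as in \cite{B}, and write $\nabla(V)$ for the flat vector bundle attached to \eqref{nabla} and $V$.

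\begin{thm}\label{exact}
Let $V$ be an irreducible representation of $G$. If its height is greater than $h$, then $H^1(\nabla(V))\neq0$. If its height is at most $h$, then $H^1(\nabla(V))=0$, except when $V$ or $V^*$ appears in the following table.
$$
\begin{array}{l|l|c|c}
G&\lambda&\dim V&\dim H^1\\ \hline
SL_2&3\om_1&4&1\\
SL_4&\om_1+\om_2&20&1\\
Sp_4&\om_1+\om_2&16&1\\
SL_8&\om_3&56&1\\
Sp_8&\om_3&48&1\\
SL_3&2\om_1+\om_2&15&2\\
SL_5&\om_1+\om_2&40&2\\
SL_5&\om_1+\om_3&45&2
\end{array}
$$
\end{thm}

\begin{thm}\label{main}
For each $\ep>0$ there is a number $A$ with the following property. Let $\F$ be an irreducible flat vector bundle of rank $r>1$ on any curve. Assume that its differential Galois group $G$ is connected, and that the simple factors of $G$ have Coxeter numbers at most $h$. If $r\ge A\dim G$, then
$$\dim H^1(\F)\ \ge\ \frac{(1-\ep)\,r}{\max(42,\,h(h+1))}.$$
For no integer $h\ge2$ can the denominator be replaced by a smaller number.
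\end{thm}

\begin{cor}\label{universal}
Among the pairs $(G,V)$ with $G$ simple and $V$ irreducible, all but finitely many have the following property. If $H^1(\F(V))=0$ for some flat $G$-bundle $\F$ with differential Galois group $G$ on some curve, then $H^1(\nabla(V))=0$.
\end{cor}

\section{Cyclic elements}\label{cyclic}

In this section $N$ need not be principal. Let $(N^+,2\rho,N)$ be any $\mathfrak{sl}_2$-triple in $\g$ such that the largest eigenvalue of $\on{ad}\rho$ is an integer $m-1$. Let $E$ be an eigenvector with this eigenvalue, so that $[N^+,E]=0$. We assume that $N+E$, which is a cyclic element in the sense of \cite{EKV}, is semi-simple, and we define $\nabla$ by \eqref{nabla}. By Kostant's theorem \cite{Ks} this includes the principal case, with $m=h$. It also includes the subregular connections of \cite[Section 15]{FG}.

Let $V$ be any representation of $G$. As in \cite[Section 10]{FG}, we grade $M=V[t,t^{-1}]$ by the eigenvalues of $m\,t\partial_t-\rho$. The operator $p=N+tE$ has degree $1$. Put $\sigma=\exp(2\pi i\rho/m)$. Evaluation at $t=1$ identifies each graded piece $M_d$ with an eigenspace of $\sigma$, and $p$ with $N+E$. Hence
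$$M=\Ker p\oplus\on{Im}p.$$
The gauge transformation $t^{-\rho/m}$ turns $\nabla$ into $d+(t^{1/m}(N+E)+\rho/m)\,dt/t$. Therefore $\Irr_\infty V=\on{rank}(N+E)/m$. At the origin we have $V^{I_0}\simeq\Ker N$.

\begin{lem}\label{solutions}
We have
$$V^{I_\infty}\simeq M_0\cap\Ker p\simeq\Ker(N+E)^\sigma,\qquad H^0(\nabla(V))=V[t]\cap M_0\cap\Ker p.$$
\end{lem}

\begin{proof}
A formal solution at infinity is a series $\sum_{d\le d_0}f_d$ with $f_d\in M_d$ and $t\partial_tf_d+pf_{d-1}=0$ for all $d$. Since $2\rho=[N^+,p]$, every $y\in M_d\cap\Ker p$ satisfies
\begin{equation}\label{cong}
m\,t\partial_ty=(d+\rho)y\equiv d\cdot y\pmod{\on{Im}p}.
\end{equation}
So the top component of a non-zero solution lies in $\Ker p$ and has degree $0$. Conversely, each $f_0\in M_0\cap\Ker p$ extends to a solution. Indeed, for $d<0$ the component of $f_d$ in $\on{Im}p$ is determined by $f_{d+1}$, and by \eqref{cong} there is a unique choice of its component in $\Ker p$ for which $t\partial_tf_d\in\on{Im}p$. This proves the first statement.

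A solution in $M$ lies in $V[t]$, because $k+N$ is invertible for $k\neq0$. It now suffices to show that any $y=\sum_{k\ge0}v_kt^k$ in $M_0\cap\Ker p$ is constant, and hence is itself a solution. We have $\rho v_k=mk\,v_k$ and $Nv_0=0$, so $N^+v_0=0$. Then $N^+Nv_1=-N^+Ev_0=0$. As $N^+N$ is injective on eigenspaces of $\rho$ with positive eigenvalue, $v_1=0$. The equations $Nv_{k+1}=-Ev_k$ now give $v_k=0$ for all $k>0$.
\end{proof}

We put $p$ in Smith normal form. There are homogeneous bases $\{a_i\}$ and $\{b_i\}$ of the $\C[t]$-module $V[t]$ such that
$$pa_i=t^{k_i}b_i,\qquad 0\le k_i\le\infty,$$
where $t^\infty=0$. Let $J=\{i:k_i=\infty\}$, and write $\deg a_i=\alpha_i$, $\deg b_i=-\beta_i$. Then
\begin{equation}\label{degrees}
\alpha_i+\beta_i+1=mk_i\qquad(i\notin J).
\end{equation}
The vectors $a_i(0)$ and $b_i(0)$ form two eigenbases of $\rho$ on $V$, with eigenvalues $-\alpha_i$ and $\beta_i$. In particular $\sum\alpha_i=\sum\beta_i=0$. The vectors with $k_i>0$ give bases of $\Ker N$ and $\on{Coker}N$. Thus, if $\ell$ is the largest eigenvalue of $\rho$ on $V$, then $0\le\alpha_i,\beta_i\le\ell$ whenever $k_i>0$, and $\ell$ occurs among these $\alpha_i$ and among these $\beta_i$.

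On $M$ the map $\Ker p\to\on{Coker}p$ is a graded isomorphism. So we may renumber the $b_i$, $i\in J$, in such a way that $\alpha_i+\beta_i\in m\Z$ for $i\in J$. We write $y^+=\max(y,0)$.

\begin{prop}\label{formula}
We have
$$\dim H^1(\nabla(V))=\sum_{i\notin J}(k_i-1)^++\sum_{i\in J}\Bigl((\lceil\alpha_i/m\rceil-1)^++(\lceil\beta_i/m\rceil-1)^+\Bigr).$$
This is zero if $\ell\le m-1$, and positive if $\ell>m$.
\end{prop}

\begin{proof}
By \eqref{degrees},
$$\Irr_\infty V=\frac{\#\{i\notin J\}}m=\sum_{i\notin J}k_i+\sum_{i\in J}\frac{\alpha_i+\beta_i}{m}.$$
Also $\dim V^{I_0}=\#\{i:k_i>0\}$, and $\dim V^{I_\infty}=\#\{i\in J:\alpha_i\in m\Z\}$ by Lemma \ref{solutions}. Hence the right side of \eqref{euler} is
$$\sum_{i\notin J}(k_i-1)^++\sum_{i\in J}\bigl(\lceil\alpha_i/m\rceil+\lceil\beta_i/m\rceil-2\bigr).$$
By the same lemma, $\dim H^0=\#\{i\in J:\alpha_i=0\}$. Using the dual bases for $V^*$, we get $\dim H^2=\#\{i\in J:\beta_i=0\}$. This proves the formula.

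If $\ell\le m-1$, then \eqref{degrees} gives $k_i\le1$ for $i\notin J$, and all terms vanish. If $\ell>m$, an index with $k_i>0$ and $\alpha_i=\ell$ gives a positive term, whether or not it lies in $J$.
\end{proof}

For the adjoint representation $\ell=m-1$, and we recover the rigidity proved in \cite{FG} (compare \cite{Ch}).

\section{Representations of height close to $h$}\label{height}

We now take $N$ principal and prove Theorem \ref{exact}. By Proposition \ref{formula}, only the heights $\ell=h-\frac12$ and $\ell=h$ remain. For these the second sum in the proposition is zero. The eigenvalues of $\rho$ on $V$ lie in $\ell+\Z$, and $\pm\ell$ are simple. By \eqref{degrees}, an index $i\notin J$ contributes exactly when $\alpha_i=\ell$ or $\beta_i=\ell$, and then $k_i=2$ and $\alpha_i+\beta_i=2h-1$. This gives two criteria.

\medskip

(a) If $N+E$ is invertible on $V$, then $J$ is empty. So $\dim H^1=1$ for $\ell=h-\frac12$, and $\dim H^1=2$ for $\ell=h$.

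(b) If $\ell=h$, $H^0=H^2=0$ and $\Ker(N+E)^\sigma\neq0$, then some $i\in J$ has $\alpha_i=\beta_i=h$. So $H^1=0$.

\medskip

The number $\langle\om_k,2\rho\rangle$ equals $k(n-k)$ for $SL_n$ and $Sp_n$. In types $B_n$ and $D_{n+1}$ it equals $k(2n+1-k)$, except for the spin weights, where it is $n(n+1)/2$. In the exceptional types the values not exceeding $2h$ are $6,10$ for $G_2$; $16,22$ for $F_4$ and $E_6$; $27,34$ for $E_7$; and $58$ for $E_8$ (see \cite{B}). From these values one reads off the weights of height $h-\frac12$ or $h$, up to diagram automorphisms. Those of height $h-\frac12$ are the first five entries of the table in Theorem \ref{exact}. Those of height $h$ are its last three entries, together with
\begin{gather}
\begin{gathered}
(A_1,4\om_1),\ (C_2,2\om_2),\ (G_2,2\om_1),\ (B_n,2\om_1)_{n\ge4},\\
(A_2,3\om_1),\ (A_8,\om_3),\ (C_4,\om_4),\ (B_7,\om_7),
\end{gathered}\label{list1}\\[4pt]
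\begin{gathered}
(A_3,2\om_2),\ (A_7,\om_4),\ (D_n,2\om_1)_{n\ge4},\ (D_8,\om_8),\\
(D_4,\om_1+\om_3),\ (B_3,2\om_1),\ (B_3,\om_1+\om_3),\ (B_3,2\om_3).
\end{gathered}\label{list2}
\end{gather}

For $SL_n$ and $Sp_n$ we have $h=n$. On $\C^n$ the element $N+E$ has eigenvectors $x_j=\sigma^jx_0$ with eigenvalues $c\zeta^j$, where $c\ne0$, $\zeta=e^{2\pi i/n}$ and $x_{j+n}=(-1)^{n-1}x_j$. Each representation in the table occurs in a tensor power $(\C^n)^{\otimes k}$, with $k=3$ or $4$, where $n$ is a power of a prime not dividing $k$. A sum of $k$ powers of $\zeta$ is then non-zero, as it is non-zero modulo $1-\zeta$. So (a) applies and gives the dimensions in the table.

For the groups in \eqref{list1}, the differential Galois group of $\nabla$ is $G$ \cite[Section 13]{FG}, so $H^0=H^2=0$. To apply (b) we need a non-zero vector killed by $N+E$ and fixed by $\sigma$. Call such a vector \emph{invariant}.

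\medskip

{\bf Case I.} In the first four cases $V\oplus\C=\on{Sym}^2\C^{h+1}$, where $\C^{h+1}$ is orthogonal. The kernel of $N+E$ on $\C^{h+1}$ is a non-degenerate line, on which $\sigma$ acts by $\pm1$. The square of a generator and the quadratic form are independent invariants.

{\bf Case II.} For $(A_2,3\om_1)$ the vector $x_0x_1x_2$ is invariant. For $(A_8,\om_3)$ the vector $y=x_0\wedge x_3\wedge x_6$ is fixed by $\sigma^3$, and $y+\sigma y+\sigma^2y$ is invariant.

{\bf Case III.} For $(C_4,\om_4)$ we have $\wedge^4\C^8=V\oplus\wedge^2\C^8$. The four vectors $y_j=x_j\wedge x_{j+4}$ span the kernel of $N+E$ on $\wedge^2\C^8$, and $\sigma$ permutes them cyclically. So $\wedge^2\C^8$ has one line of invariants. But $\wedge^4\C^8$ has the two invariants $\sum y_j\wedge y_{j+1}$ and $y_0\wedge y_2+y_1\wedge y_3$.

{\bf Case IV.} For $(B_7,\om_7)$, use the maximal torus centralizing $N+E$. Its weights on $\C^{15}$ are $0$ and $\pm e_j$, with $e_j(N+E)=c\,e^{2\pi ij/7}$ for $j\in\Z/7$. The spin weights $\pm\frac12\sum e_j$ vanish on $N+E$ and are exchanged by $\sigma$. So $\sigma^2$ acts on their weight lines by the same scalar $b$. The lines are dual, so $b^2=1$. Also $b^7=1$, since $\sigma^{14}=1$ on $V$. Hence $b=1$, and $v+\sigma v$ is invariant for $v\ne0$ in either line.

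\medskip

For the groups in \eqref{list2}, $\nabla$ is the connection \eqref{nabla} of a subgroup of type $C_2$, $C_4$, $G_2$ or $B_k$ with $k\ge4$, having the same $\rho$ and $h$ \cite[Sections 6 and 13]{FG}. The restriction of $V$ to this subgroup has one constituent of height $h$, which must be in \eqref{list1}. Its other constituents have height at most $h-1$. So $H^1=0$, and Theorem \ref{exact} is proved.

\section{Inertia groups}\label{inertia}

From now on we consider an arbitrary flat $G$-bundle on $X$, with $G$ connected and reductive. Fix a maximal compact subgroup $K\subset G$.

We recall the structure of $I_x$ \cite[Chapter 3]{PS}. It is the Zariski closure of the group generated by the exponential torus $S_x$ and the formal monodromy $\gamma$. If $t$ is a parameter at $x$, the characters of $S_x$ form a lattice of polynomials without constant term in some root of $t^{-1}$, and $\gamma$ acts on them by monodromy. The slopes of $V$ are the degrees in $t^{-1}$ of its $S_x$-weights. Let $s_x$ be the largest degree in the lattice, with $s_x=0$ if $S_x=1$. Let $T_x$ be the maximal compact subgroup of $S_x$. For $0<s\le s_x$, let $T_x^s\subset T_x$ be the common kernel of the characters of degree less than $s$. It is a non-trivial compact torus, and
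$$\Irr_xV=\int_0^{s_x}\on{codim}V^{T_x^s}\,ds.$$

In the Jordan decomposition $\gamma=\gamma_s\gamma_u$, the element $\gamma_u$ centralizes $S_x$. Let $R_x$ be a maximal compact subgroup of the Zariski closure of $\langle S_x,\gamma_s\rangle$. By the Jacobson--Morozov theorem, $\gamma_u$ is the image of the standard unipotent element under a homomorphism from $SL_2$ to the centralizer of $R_x$. Its restriction to the diagonal circle gives a homomorphism from $H_x=R_x\times U(1)$ to $G$, which we conjugate into $K$. We give $H_x$ the probability measure
$$\nu_x=(1+\on{Re}z)\cdot(\text{Haar measure}),$$
where $z$ is the coordinate on $U(1)$. The number of irreducible constituents of a representation of $SL_2$ is the sum of the multiplicities of the weights $0$ and $1$. Hence the character $\chi_V$ satisfies
$$\dim V^{I_x}=\int_{H_x}\chi_V\,d\nu_x.$$

Let $\mu$ be the finite positive measure on $K$ obtained by summing, over $x\notin U$, the images of $\nu_x$ and of $\int_0^{s_x}(\text{Haar measure of }T_x^s)\,ds$. For a class function $\psi$ on $K$ with $\psi(1)=1$, put
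$$\e(\psi)=2g_X-2+\int_K(1-\psi)\,d\mu.$$
This functional is decreasing in $\psi$ and respects convex combinations. If $\psi$ factors through a quotient of $G$, then $\e(\psi)$ can be computed from the flat bundle for that quotient. The right side of \eqref{euler} equals $\dim V\cdot\e(\chi_V/\dim V)$. Therefore
\begin{equation}\label{basic}
\frac{\dim H^1(\F(V))}{\dim V}\ \ge\ \e(r_V),\qquad\text{where}\quad r_V=\frac{|\chi_V|}{\dim V}.
\end{equation}

\emph{Until the end of Section \ref{large} we assume that $G$ is simple and simply-connected, and is the differential Galois group of our flat bundle.} Let $m_x\le\infty$ be the order of the image of $I_x$ in $G/Z$, and put
$$\ka=2g_X-2+\sum_{x\notin U}\Bigl(1-\frac1{m_x}+s_x\Bigr).$$
This is the value of $\e$ on the characteristic function of $Z$.

\begin{lem}\label{kappa}
If all singularities are regular, then $\ka\ge1/42$. Otherwise $\ka\ge1/(h(h+1))$.
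\end{lem}

\begin{proof}
In the regular case the monodromy group is Zariski dense. Its image in $G/Z$ is a quotient of the fundamental group of an orbifold with Euler characteristic $-\ka$. That group is virtually abelian if $\ka\le0$. So $\ka>0$, and Hurwitz's bound gives $\ka\ge1/42$.

Now let $\infty$ denote an irregular point, and put $s=s_\infty$. The coefficient of $t^{-s}$ is an additive function on the characters of $S_\infty$. It defines a non-zero semi-simple element of $\g$, which $\gamma$ multiplies by $e^{\pm2\pi is}$. Some homogeneous invariant polynomial of positive degree at most $h$ is non-zero on this element. So the denominator of $s$ is at most $h$.

We have $\ka\ge s\ge1/h$ unless $g_X=0$, at most one other point has $m_x>1$, and that $m_x$ is finite. In the remaining case, place that point at $0$ and put $m=m_0$, with $m=1$ if there is no such point. Then $\ka=s-1/m$. The pull-back of the adjoint bundle by $t\mapsto t^m$ is irreducible, as $G$ is connected, and is singular only at $\infty$. So \eqref{euler} gives
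$$\dim\g\le ms\cdot\on{codim}\g^{S_\infty}<ms\dim\g.$$
Hence $\ka>0$. If $m\le h$ this implies $\ka\ge1/h^2$. If $m>h$, then $\ka\ge1/h-1/(h+1)$.
\end{proof}

\section{A fixed group}\label{fixed}

Let $\Delta_\om$ be the matrix coefficient of a unit highest weight vector in the fundamental representation with highest weight $\om$. If $V$ has highest weight $\sum a_\om\om$, Schur's lemma gives
\begin{equation}\label{schur}
\frac{\chi_V(g)}{\dim V}=\int_K\prod_\om\Delta_\om(ygy^{-1})^{a_\om}\,dy .
\end{equation}
Note that $|\Delta_\om|\le1$ on $K$.

For $\eta>0$ let $K_\eta$ be the set of $g\in K$ with $\|\on{Ad}(g)-1\|<\eta$ in the operator norm. We call a continuous class function $\psi:K\to[0,1]$ with $\psi(1)=1$ \emph{$\eta$-small} if $\psi\le\eta$ outside $K_\eta$. The next lemma is a form of the well-known decay of normalized characters (see \cite{R}).

\begin{lem}\label{decay}
Given $G$ and $\eta$, there is $k_0$ such that $r_V^k$ is $\eta$-small whenever $k$ is a positive integer with $ka_\om\ge k_0$ for some $\om$.
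\end{lem}

\begin{proof}
By \eqref{schur} and Jensen's inequality, $r_V(g)^k\le\int|\Delta_\om(ygy^{-1})|^{ka_\om}dy$. A non-central $g$ fixes only a proper subvariety of the variety of highest weight lines. So $|\Delta_\om(ygy^{-1})|<1$ for almost all $y$. Hence the integral decreases to $0$ as the exponent grows, and by Dini's theorem it does so uniformly on $K\setminus K_\eta$.
\end{proof}

\begin{prop}\label{small}
If $\psi$ is $\eta$-small, then $\e(\psi)\ge\ka-6\eta(\ka+2)\dim G$.
\end{prop}

\begin{proof}
For a character $\chi$ of a compact abelian group, the set where $0<|\chi-1|<\eta$ has Haar measure at most $\eta/2$. So in a compact abelian group mapping to $K$, the elements that land in $K_\eta\setminus Z$ have measure at most $\frac12\eta\dim G$. This applies to each $T_x^s$, and to $H_x$ if $x$ is regular. Suppose that $x$ is irregular. Two elements of $K_\eta$ in the same coset of $T_x$ differ by an element of $T_x\cap K_{2\eta}$. So the elements of $H_x$ that land in $K_\eta$ have Haar measure at most $\eta\dim G$.

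The density of $\nu_x$ is at most $2$. Hence $\int\psi\,d\nu_x\le1/m_x+3\eta\dim G$, and the mean of $\psi$ on $T_x^s$ is at most $3\eta\dim G$. Points with $m_x=1$ contribute nothing to $\ka$, and a non-negative amount to $\e(\psi)$. Over the other points, $\sum(1+s_x)\le2(\ka+2)$.
\end{proof}

\section{Characters of classical groups}\label{char}

Let $G$ be $SL_n$, $Sp_n$ or $Spin_n$, where $n$ is always the dimension of the standard representation $W$. We give $\om_k$ the \emph{level} $\min(k,n-k)$, except that spin weights have level $\lfloor n/2\rfloor$. We extend the level additively to dominant weights. An irreducible representation of level $l\le2$ has dimension at most $n^l$.

The function $\tau(g)=|\tr_Wg|^2/n^2$ on $K$ is the normalized character of $\End W$. Put $\tau_k(g)=\tau(g^k)$. Fix $0<\ep<1/10$, and for a constant $C$ define
$$\phi(y)=\max(y^{3/2-\ep},\,\ep y),\qquad\Phi=\phi(\tau)+\frac{1-\tau}{n^2}\,(\ep+C\tau_2+C\tau_3).$$

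\begin{prop}\label{majorant}
There is $C=C(\ep)$ such that the following holds for all large $n$ and all irreducible $V$.

{\em (1)} If $V$ has level at least $3$, then $r_V\le\Phi$.

{\em (2)} If $V$ has level $2$, then $r_V^2\le\Phi$, and $r_V\sqrt y\le\frac23\Phi+\frac13\phi(y)$ for $0\le y\le1$.
\end{prop}

We use concentration of measure \cite[Theorem 5.17]{M}. If a real function $f$ on the compact special unitary, special orthogonal or symplectic group of $n\times n$ matrices is $2$-Lipschitz for the Hilbert--Schmidt norm, then
\begin{equation}\label{conc}
\on{Prob}(|f-\EE f|\ge u)\le2e^{-c_0nu^2}
\end{equation}
for an absolute constant $c_0>0$. We also use the stable character formulas \cite{KT,Ko}. For $n$ large and $V$ of level $l\le4$, the character $\chi_V(g)$ is one of finitely many polynomials, independent of $n$, in the $\tr_Wg^{\pm k}$. It has degree $l$ when $\tr_Wg^{\pm k}$ is given degree $k$, and $\dim V$ is of order $n^l$.

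\begin{proof}
Implied constants in this proof are absolute, and norms of operators are Hilbert--Schmidt norms. Fix $g\in K$. Let $g'=ygy^{-1}$ be a random conjugate, acting on $W$, and put $B=g'-(\tr_Wg)/n$. Then $\EE B=0$ and $\|B\|^2=n(1-\tau)$.

Let $\om$ be a fundamental weight of level $k\le n/2$. There is a subspace $F\subset W$, with orthonormal basis $v_1,\dots,v_k$ and orthogonal projection $P$, such that $|\Delta_\om(g')|=|\det(Pg'|_F)|$. For a spin weight one must take the square root of the right side. Put
$$Q=\|(1-P)g'P\|^2=k-\|Pg'P\|^2.$$
Applying $a\le e^{a-1}$ to the squares of the singular values, we get $|\det(Pg'|_F)|\le e^{-Q/2}$. We claim that
\begin{equation}\label{moments}
\EE Q=\bigl(1+O(1/n)\bigr)\frac{k(n-k)}n\,(1-\tau),\qquad(\EE Q^2)^{1/2}=O(\EE Q).
\end{equation}

Indeed, $Q=\langle P-\on{Ad}(g')P,P\rangle$, and the traceless part of $P$ has squared norm $k(n-k)/n$. On each non-trivial irreducible constituent of $\End W$, the operator $1-\EE\on{Ad}(g')$ is a scalar, and this scalar is $(1+O(1/n))(1-\tau)$. For $SL_n$ this is clear. For the other groups, the dimension of the constituent minus its character is $\frac12n^2(1-\tau)\pm\frac12(n-\tr g^2)$, and $0\le n-\tr g^2\le2n(1-\tau)$ by the Cauchy--Schwarz inequality. This proves the first formula.

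For the second, note that $Q\le\sum\|Bv_i\|^2$. A uniformly distributed real or complex unit vector $u$ satisfies $\EE\|Lu\|^4\le3\|L\|^4/n^2$ for every matrix $L$. The vector $y^{-1}v_i$ is uniformly distributed, or in the orthogonal case its real and imaginary parts are uniformly distributed on spheres of radius at most $1$. So $\EE\|Bv_i\|^4=O((1-\tau)^2)$, and \eqref{moments} follows.

Let $l\in\{2,3\}$ be the smaller of $3$ and the level of $V$. We show that for each fixed $\delta>0$ and all large $n$,
\begin{equation}\label{upper}
r_V\le\tau^{(l-\ep)/2}\qquad\text{where }\tau\ge\delta.
\end{equation}
By \eqref{schur}, $r_V(g)\le\EE e^{-Y}$, where $Y$ is the sum of $a_\om Q/2$ over the fundamental weights, with $a_\om Q/4$ for spin weights. By \eqref{moments}, $\EE Y\ge(l/2-O(1/n))(1-\tau)$ and $(\EE Y^2)^{1/2}=O(\EE Y)$. Scale $Y$ down so that its mean is $(l/2-\ep/4)(1-\tau)$. Then
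$$r_V\le1-(l/2-\ep/4)(1-\tau)+O((1-\tau)^2).$$
This gives \eqref{upper} for $\tau\ge1-\delta_0$, with $0<\delta_0\le\frac12$ depending only on $\ep$.

Now let $\tau\le1-\delta_0$. Suppose first that some $\om$ with $a_\om>0$ has level $k>n^{1/10}$. The function $\sqrt Q$ is $2$-Lipschitz in $y$, so its variance is $O(1/n)$. By \eqref{moments} its mean is at least $\frac12\sqrt{\delta_0k}$. Thus \eqref{conc} gives
\begin{equation}\label{highlevel}
r_V\le\EE e^{-Q/4}\le e^{-\delta_0k/64}+2e^{-c_0n\delta_0k/16}\le n^{-3}.
\end{equation}
Suppose next that there is no such $\om$. By Hadamard's inequality, the integrand of \eqref{schur} is bounded by a product of factors
$$\|Pg'v_i\|\le\min(1,\ \sqrt\tau+\|PBv_i\|),$$
and the number of factors is the level of $V$. By \eqref{conc}, each $\langle Bv_i,v_j\rangle$ has $L^5$-norm $O(n^{-1/2})$. So $\|PBv_i\|$ has $L^5$-norm $O(\sqrt{k/n})=O(n^{-9/20})$. H\"older's inequality gives
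\begin{equation}\label{lowlevel}
r_V\le\bigl(\sqrt\tau+O(n^{-9/20})\bigr)^j
\end{equation}
for every positive integer $j\le5$ not exceeding the level of $V$. Together, \eqref{highlevel} and \eqref{lowlevel} complete the proof of \eqref{upper}.

Where $\tau\ge\delta$, both parts of the proposition follow from \eqref{upper}. For (2) we use $r_V^2\le r_V^{3/2}\le\phi(\tau)$ and $r_V\sqrt y\le\frac23r_V^{3/2}+\frac13y^{3/2}$.

It remains to choose $\delta\le\frac12$ and treat $\tau\le\delta$. There
$$\Phi\ge\ep\tau+\tfrac12n^{-2}(\ep+C\tau_2+C\tau_3).$$
In every level at least $3$ we have
$$r_V=O\Bigl(\tau^{3/2}+\frac{\tau+\sqrt{\tau\tau_2}}n+\frac{\sqrt\tau+\sqrt{\tau_2}+\sqrt{\tau_3}}{n^2}+n^{-9/4}\Bigr).$$
In levels $3$ and $4$ this follows by bounding each monomial of the stable character. In higher levels it follows from \eqref{highlevel}, or from \eqref{lowlevel} with $j=5$. Apply $ab\le\theta a^2+b^2/\theta$, with $\theta$ a small multiple of $\ep$, to the products $\sqrt\tau\cdot(\sqrt{\tau_2}/n)$, $\sqrt\tau\cdot n^{-2}$, $1\cdot\sqrt{\tau_2}$ and $1\cdot\sqrt{\tau_3}$. We obtain $r_V\le\Phi$ if $\delta$ is small and $C,n$ are large.

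In level $2$ the stable character gives $r_V^2=O(\tau^2+\tau_2/n^2+n^{-4})$, so we may also arrange that $r_V^2\le\ep\Phi/2$. Then $r_V\sqrt y\le\frac\ep3y+\frac3{4\ep}r_V^2\le\frac13\phi(y)+\frac23\Phi$.
\end{proof}

\section{Classical groups of large rank}\label{large}

We keep the notation of the previous section. Implied constants now depend only on $\ep$. We will prove the following estimate.

\begin{prop}\label{key}
For all large $n$, every flat bundle with differential Galois group $G$ satisfies $\e(\Phi)\ge(1-8\ep)/n^2$.
\end{prop}

We compare $\e(\Phi)$ with $\e(\tau)$. Let $(H,\nu)$ be one of the pairs $(H_x,\nu_x)$, or one of the tori $T_x^s$ with its Haar measure. Put
$$f(H)=\int_H\tau\,d\nu,\qquad D(H)=\int_H(\tau-\phi(\tau))\,d\nu .$$
Then $n^2f(H)$ is the dimension of the commutant of $I_x$, or of $T_x^s$, in $\End W$. So $f(H)\ge1/n$ for a torus, and also for $H_x$ when $x$ is regular. We will use the elementary inequalities
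\begin{equation}\label{gain}
\tau-\phi(\tau)\ge(\tfrac12-\ep)\,\tau(1-\tau),\qquad\tau-\phi(\tau)\ge(1-\ep)\tau-O(\tau^2).
\end{equation}

\begin{lem}\label{dichotomy}
For a torus, $1/n=O(D(T_x^s))$. For $H=H_x$, at least one of the following holds:

{\em (1)} $D(H)\ge(1-3\ep-O(1/n))\,f(H)/n$;

{\em (2)} $m_x$ is finite and $f(H)=1/m_x+O(D(H))$.
\end{lem}

\begin{proof}
To treat both cases together, multiply the torus by a factor $U(1)$ that acts trivially. The function $|g|=\sqrt{1-\tau(g)}$ is proportional to the Hilbert--Schmidt norm of $\on{Ad}(g)-1$ on $\End W$. So it satisfies $|gg'|\le|g|+|g'|$. Fix $0<\delta\le1/20$ with $9\delta^2\le\ep$. By \eqref{gain}, the integral of $\tau$ over $\{|g|\ge\delta/2\}$ is $O(D(H))$.

Suppose first that some $g_0\in H$ has $\on{Re}z(g_0)\ge0$ and $\delta\le|g_0|\le\frac12$. Let $\Omega=\{|g|<\delta/2\}$. The density $w=1+\on{Re}z$ satisfies $w(g)\le w(g_0g)+w(g_0^{-1}g)$. Hence $\nu(\Omega)\le\nu(g_0\Omega)+\nu(g_0^{-1}\Omega)$. On these two translates $\delta/2\le|g|\le3/4$, so their measure is $O(D(H))$. Thus $f(H)=O(D(H))$. This implies (1), and also the statement for tori.

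Suppose now that there is no such $g_0$. By connectedness, $|g|<\delta$ on the right half of the circle $U(1)$, and so $|g|<2\delta$ on all of it. Therefore every $g\in H$ has $|g|<3\delta$ or $|g|>\frac12-2\delta>6\delta$. It follows that $H'=\{|g|<3\delta\}$ is an open subgroup containing $U(1)$, and
$$f(H)\le\nu(H')+O(D(H)),\qquad\nu(H')=1/[H:H'].$$
If $H'$ acts on $W$ by scalars, we obtain (2). This cannot happen for a torus.

Otherwise the mean of $n^2\tau$ on $H'$ with respect to $\nu$ is the dimension of the commutant of a set containing a non-scalar matrix. That dimension is at most $n^2-2n+2$. As $\tau\ge1-\ep$ on $H'$, \eqref{gain} gives
$$D(H)\ge(1-3\ep)\,\frac{n-1}{n^2}\,\nu(H').$$
This implies (1). For a torus $H'=H$, so it also gives the first statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We may assume that $\e(\Phi)\le n^{-2}$. Put $D=\int(\tau-\phi(\tau))\,d\mu$. Then
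\begin{equation}\label{balance}
\e(\Phi)=\e(\tau)+D-\frac1{n^2}\int(1-\tau)(\ep+C\tau_2+C\tau_3)\,d\mu .
\end{equation}
Since $W$ is irreducible, \eqref{euler} for $\End W$ gives $\e(\tau)\ge-2/n^2$. The last integral in \eqref{balance} is $O(\e(\tau)+2)$. It follows that
\begin{equation}\label{critical}
\e(\tau)=O(n^{-2}),\qquad D=O(n^{-2}).
\end{equation}
We will show that $n^2D$ is at least about $3$, and that the last integral is small.

\medskip

{\bf Step 1.} \emph{The singular points.} By Lemma \ref{dichotomy} and \eqref{critical}, $\sum s_x=O(1/n)$. The lemma also gives
\begin{equation}\label{fx}
f(H_x)\le1/m_x+O(nD(H_x)).
\end{equation}
Hence $\e(\tau)\ge\ka-O(1/n)$, and so $0<\ka=O(1/n)$. By Lemma \ref{kappa} there is an irregular point, which we call $\infty$. The definition of $\ka$ now gives $g_X=0$ and
$$\sum_{x\neq\infty}(1-1/m_x)=1+O(1/n).$$
We may ignore the points with $m_x=1$, as $\tau=1$ on $H_x$. Besides $\infty$, there are then either two points with $m_x=2$, or one point with $1/m_x=O(1/n)$.

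\medskip

{\bf Step 2.} \emph{An irregular point.} Let $x$ be irregular. We have $s_x\le L/n$ for a constant $L\ge1$. Decompose
$$W=W_0\oplus W_1\oplus\dots\oplus W_k,$$
where $W_0=W^{S_x}$ and the other summands are irreducible under $H_x$. For $i\ge1$, the weights of $S_x$ on $W_i$ form one orbit of $\gamma$ and have multiplicity one. Let $b_i=\dim W_i$, and let $\sigma_i$ be the slope of $W_i$. Then $b_i\sigma_i$ is a positive integer, at most $L$. Hence
$$b_i\ge n/L,\qquad k\le L,\qquad s_x\ge1/n.$$

The leading coefficients of the weights of $W_i$ are $c\,e^{2\pi\sqrt{-1}\,j\sigma_i}$ with $j\in\Z/b_i$ and $c\neq0$. They lie on a circle, and each value is taken at most $L$ times. A non-zero complex number is a difference of two points of a circle in at most two ways. So there are $O(n^2)$ quadruples of weights for which $q_1-q_2-q_3+q_4$ has degree less than $\sigma_i$. This gives
\begin{equation}\label{fourth1}
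\int_{T_x^s}|\tr_{W_i}|^4=O(n^2)\qquad(0<s\le\sigma_i).
\end{equation}
The stabilizer in $H_x$ of a weight of $W_i$ is normal, with cyclic quotient of order $b_i$. The trace on $W_i$ vanishes outside this stabilizer. On each coset of $T_x$ inside it, the fourth moment of the trace is bounded by the same count of quadruples. So
\begin{equation}\label{fourth2}
\int_{H_x}|\tr_{W_i}|^4\,d\nu_x=O(n^2/b_i)=O(n).
\end{equation}

We have $\dim W_0\le(1-1/L)n$. By \eqref{fourth2} and Markov's inequality, $|\tr_W|\le(1-1/(2L))n$ outside a subset of $H_x$ of measure $O(n^{-3})$. So $f(H_x)=O(D(H_x)+n^{-3})=O(n^{-2})$ by \eqref{gain}. In other words,
$$c_x=\dim\End_{I_x}W=n^2f(H_x)$$
is bounded. As $I_x$ acts on the summand $W_0$ through the single operator $\gamma$, we have $\dim W_0\le c_x$. Now \eqref{fourth2} gives $\int\tau^2d\nu_x=O(n^{-3})$, and \eqref{gain} gives
$$D(H_x)\ge(1-\ep)c_x/n^2-O(n^{-3}).$$

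Next let $0<s\le s_x$. By \eqref{fourth1}, the trace on $T_x^s$ is the sum of the constant $n_s=\dim W^{T_x^s}$ and a function with fourth moment $O(n^2)$. Either $n_s=\dim W_0$, or $n/L\le n_s\le(1-1/L)n$. In the first case the mean of $\tau^2$ is $O(n^{-2})$, so \eqref{gain} gives
$$D(T_x^s)\ge(1-\ep)/n-O(n^{-2}).$$
In the second case $\tau$ is bounded away from $0$ and $1$ on most of $T_x^s$. Then $D(T_x^s)$ is bounded below by a positive constant, and the same inequality holds. In both cases $1-f(T_x^s)\ge1/(2L)$.

Altogether, the point $x$ contributes at least
\begin{equation}\label{wild}
\bigl(1-\ep-O(1/n)\bigr)\,(c_x+ns_x)/n^2
\end{equation}
to $D$. It contributes at least $1+1/(2Ln)-O(n^{-2})$ to $\int(1-\tau)\,d\mu$.

\medskip

{\bf Step 3.} \emph{The error term.} By \eqref{critical}, $\int(1-\tau)\,d\mu=2+O(n^{-2})$. A point with $m_x=2$ has $f(H_x)\ge\frac12$, so it satisfies (2) of Lemma \ref{dichotomy} and contributes $\frac12+O(n^{-2})$ to this integral. By Step 2 there is no room for two such points, nor for a second irregular point. So there is exactly one point besides $\infty$, and it is regular. We call it $0$ and put $m=m_0$. By Step 1 and \eqref{fx}, both $1/m$ and $f(H_0)$ are $O(1/n)$.

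Let $j=2$ or $3$. We claim that the integral of $\tau_j$ against the part of $\mu$ coming from $0$ and $\infty$ is $O(1/n)$. The tori have total mass $s_\infty=O(1/n)$. On $H_\infty$, outside a set of measure $O(1/n)$, the element $g^j$ lies in none of the stabilizers of Step 2, and then $\tau_j(g)=O(n^{-2})$. The group $H_0$ is abelian with cyclic component group, so its $j$-th powers form a subgroup of index at most $j$. Hence
$$\int_{H_0}\tau_j\,d\nu_0\le2j\,\frac{\dim(\End W)^{H_0}}{n^2}\le2jf(H_0).$$
This proves the claim. Now \eqref{balance} gives
\begin{equation}\label{almost}
n^2\e(\Phi)\ge n^2D-2-2\ep-O(1/n).
\end{equation}

\medskip

{\bf Step 4.} \emph{The regular point.} We claim that either
\begin{equation}\label{tame}
n^2D(H_0)\ge1-3\ep-O(1/n),
\end{equation}
or $m$ divides $n$. Since $f(H_0)\ge1/n$, case (1) of Lemma \ref{dichotomy} gives \eqref{tame}. In case (2) we have $f(H_0)-1/m=O(n^{-2})$, and so $m=O(n)$. Each element of $H_0$ acting non-centrally has $\tau\le m(f(H_0)-1/m)=O(1/n)$, and therefore $\phi(\tau)=\ep\tau$. The eigenvalues of $\gamma$ on $W$ lie in a coset of the $m$-th roots of unity. If $n_1,\dots,n_m$ are their multiplicities, then
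$$n^2D(H_0)=(1-\ep)\Bigl(\sum_in_i^2-\frac{n^2}m\Bigr)=\frac{1-\ep}m\sum_{i<j}(n_i-n_j)^2.$$
Unless all $n_i$ are equal, the last sum is at least $m-1$. This proves the claim.

We always have $c_\infty\ge1$ and $ns_\infty\ge1$. If $m$ divides $n$, then $\ka=s_\infty-1/m>0$ gives $ns_\infty>1$. If also $c_\infty=1$, then $W$ has a single slope, so $ns_\infty$ is an integer and is at least $2$. Thus $c_\infty+ns_\infty\ge3$ whenever $m$ divides $n$.

In every case, \eqref{wild} and the claim give $n^2D\ge3-5\ep-O(1/n)$. By \eqref{almost}, $n^2\e(\Phi)\ge1-7\ep-O(1/n)$.
\end{proof}

\section{The lower bound}\label{bound}

We now prove the inequality of Theorem \ref{main}, with $9\ep$ in place of $\ep$. Put $\ka_0=1/\max(42,h(h+1))$.

Choose $n_0$ so that, for $n\ge n_0$, Propositions \ref{majorant} and \ref{key} hold and
$$\frac{1-8\ep}{n^2}\ge\frac{1-9\ep}{(n-2)(n-1)}.$$
Call the groups $SL_n$, $Sp_n$, $Spin_n$ with $n\ge n_0$ \emph{large}. The other simple simply-connected groups are finite in number, and we call them \emph{bounded}. By Lemma \ref{kappa} and Proposition \ref{small}, there is $\eta>0$ such that $\e(\psi)\ge(1-\ep)\ka$ for every $\eta$-small function on a bounded group and every flat bundle with that differential Galois group. Choose $k_0$ as in Lemma \ref{decay} for all bounded groups. These choices depend only on $\ep$.

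Let $\F$ be as in the theorem. Its differential Galois group $G$ is reductive, since it has a faithful irreducible representation $V$. As $G$ is connected, the underlying $G$-bundle becomes trivial after shrinking $U$. The connection is then given by a $\g$-valued one-form. So it lifts to the finite cover $Z^0\times\prod G_i$ of $G$, where $Z^0$ is a torus and the $G_i$ are simple and simply-connected. The differential Galois group of the lift maps onto $G$, so it is the whole cover. In particular, the flat $G_i$-bundle has differential Galois group $G_i$.

We have $r_V=\prod r_{V_i}$ for non-trivial irreducible representations $V_i$ of $G_i$. Call a function \emph{good} if it is the function $\Phi$ of a large factor, or an $\eta$-small function of a bounded factor. A large factor has Coxeter number at least $n-2$. So every good function $\psi$ has $\e(\psi)\ge(1-9\ep)\ka_0$. By \eqref{basic}, it suffices to bound $r_V$ by a convex combination of good functions. This can be done in each of the following cases.

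\medskip

(1) For some bounded factor, the highest weight of $V_i$ has a coefficient $a_\om\ge k_0$. Then $r_V\le r_{V_i}$, which is good.

(2) There are at least $k_0$ bounded factors. Then $r_V\le\frac1{k_0}\sum r_{V_i}^{k_0}$, with the sum taken over $k_0$ of them.

(3) The levels of the $V_i$ for the large factors add up to at least $3$. If one level is at least $3$, we use Proposition \ref{majorant}(1). Otherwise the levels include $(2,2)$, $(2,1)$ or $(1,1,1)$. For $(2,2)$ we use $ab\le\frac12(a^2+b^2)$ and Proposition \ref{majorant}(2). In level $1$ we have $r_{V_i}=\sqrt\tau$, so $(2,1)$ is also covered by Proposition \ref{majorant}(2). For $(1,1,1)$ we use $abc\le\frac13(a^3+b^3+c^3)$ and $\tau^{3/2}\le\Phi$.

\medskip

Suppose that none of these holds. Then the bounded factors contribute to $\dim V$ a factor at most $A_0$, where $A_0$ depends only on $\ep$. The large factors, if there are any, contribute at most $n^2\le3\dim G$, where $n$ is the largest of their standard dimensions. So $\dim V\le3A_0\dim G$, and the inequality holds with $A=3A_0+1$.

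This argument also proves Corollary \ref{universal}. For simple $G$, cases (1) and (3) cover all but finitely many pairs $(G,V)$, apart from the representations of level at most $2$ of large groups. Those have height at most $h$. By Theorem \ref{exact}, all but finitely many of them satisfy $H^1(\nabla(V))=0$.

\section{Extremal connections}\label{extremal}

It remains to prove the last sentence of Theorem \ref{main}. Fix a flat bundle with simple differential Galois group $G$, and let $V$ run through the non-trivial irreducible representations of $G/Z$. Then $H^0=H^2=0$. By Lemma \ref{decay}, $\chi_V/\dim V$ tends pointwise to the characteristic function of $Z$ as $\dim V\to\infty$. By dominated convergence,
$$\frac{\dim H^1(\F(V))}{\dim V}\longrightarrow\ka.$$
So we only need to show that both bounds in Lemma \ref{kappa} are attained.

The first is attained by the connection with regular singularities whose monodromy is the Fuchsian triangle group of signature $(2,3,7)$ in $PGL_2$. This settles the cases $2\le h\le6$.

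For the second, let $G$ be $SL_h$ if $h$ is odd and $Sp_h$ if $h$ is even. Consider the connection
$$\nabla'=d+\Bigl(N-\frac{\rho}{h+1}\Bigr)\frac{dt}t+E\,dt,$$
which is one of the generalized Frenkel--Gross connections studied in \cite{KS}. The substitution $t=u^{h+1}$, followed by the gauge transformation $u^{-\rho}$, turns it into the Airy connection
$$d+(h+1)(N+uE)\,du.$$
This has slope $(h+1)/h$ at infinity, and its differential Galois group is $G$ by a theorem of Katz \cite[Section 4]{K1}. So $\nabla'$ also has differential Galois group $G$. It has $s_\infty=1/h$ and $m_0=h+1$. Therefore
$$\ka=\frac1h-\frac1{h+1}=\frac1{h(h+1)},$$
which completes the proof of Theorem \ref{main}.

\medskip

The exceptional set in Corollary \ref{universal} is not empty. On $V=\on{Sym}^{84}\C^2$ the three generators of the triangle group have fixed spaces of dimensions $43$, $29$ and $13$. These add up to $\dim V=85$, so the cohomology vanishes by \eqref{euler}. In particular $A>85/3$ whenever $\ep<1$.

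Finally, the connectedness of $G$ cannot simply be omitted from Theorem \ref{main}. A covering $\pone\to\pone$ of degree $n$ with monodromy group $S_n$ gives an irreducible flat bundle of rank $n-1$ with $\dim G=0$ and no cohomology.

\end{document}
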